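\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\oC}{\overline C}
\newcommand{\oO}{\overline\Omega}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\supp}{supp}

\title[A short proof of limited regularity]
{A short proof of the limited regularity of solutions to fractional heat
and Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35K05, 35B65; Secondary 35S15, 35R11, 47G30}
\keywords{Fractional Laplacian; pseudodifferential operator; heat and
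Schr\"odinger Dirichlet problems; weighted boundary values; dilation}

\begin{document}

\begin{abstract}
Let $P$ be $(-\Delta)^a$, $0<a<1$, or more generally a strongly elliptic
classical pseudodifferential operator of order $2a$ with even symbol. Grubb has
shown that a solution $u$ of the heat or Schr\"odinger Dirichlet problem for $P$
on a smooth set $\Omega$ can exceed a certain spatial regularity only if boundary
values of $u/\operatorname{dist}(x,\partial\Omega)^a$ vanish. We give a short
proof of this limitation, for all orders of regularity, that uses no boundary
regularity theory. It rests on one fact, obtained by dilating a test function: if
$v$ is zero outside $\Omega$, and both $v$ and $Pv$ are $C^k$ up to the boundary
from the inside, then the derivatives of $v$ of order $\le k$ vanish at the
boundary.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The heat and Schr\"odinger problems}
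Let $\Omega\subset\R^n$ be bounded and open with $C^\infty$-boundary, let
$I=\,]0,T[\,$, and let $0<a<1$. Our aim is to give a simple proof of the theorem
of Grubb \cite{G19} on the limited spatial regularity of solutions of
\begin{equation}\label{heat}
\begin{aligned}
r^+Pu+\partial_tu&=f&&\text{on }\Omega\times I,\\
u&=0&&\text{for }x\notin\oO,\\
u&=0&&\text{for }t=0.
\end{aligned}
\end{equation}
Here $P$ is an operator of order $2a$ such as $(-\Delta)^a$, and $r^+$ restricts
to $\Omega$. We also treat the Schr\"odinger problem
\begin{equation}\label{schr}
r^+Pv+Vv=g\ \text{ in }\Omega,\qquad v\in\dot H^a(\oO),
\end{equation}
where $\dot H^a(\oO)$ consists of the functions in $H^a(\R^n)$ supported in $\oO$.

Regularity in $x$ is measured by the Dirichlet domains
\begin{equation}\label{Ds}
D_s(P)=\{v\in\dot H^a(\oO)\mid r^+Pv\in\oC^s(\Omega)\},\qquad s>0,
\end{equation}
called $D_{s,C}(P)$ in \cite{G19}; $\oC^s(\Omega)$ is the H\"older space up to the
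boundary. With $d(x)=\operatorname{dist}(x,\partial\Omega)$ and $\nu$ the interior
unit normal, the weighted traces of $v$ are the normalized normal derivatives of
$v/d^a$:
\begin{equation}\label{trace}
\gamma_j^av(z)=\Gamma(a+1+j)\lim_{\varrho\to0+}
\partial_\varrho^j\bigl(\varrho^{-a}v(z+\varrho\nu(z))\bigr),
\qquad z\in\partial\Omega .
\end{equation}
The first one, $\gamma_0^av$, is known as the Neumann value.

\subsection{On the class of operators}
We assume throughout, as in \cite{G19}:

\begin{hypothesis}\label{hyp}
$P=\Op(p)+\mathcal R$, where $\mathcal R\colon\mathcal E'(\R^n)\to C^\infty(\R^n)$
is continuous and $p\sim\sum_{j\ge0}p_j$ is a classical symbol of order $2a$. It
is strongly elliptic and even: for some $c>0$ and all $|\xi|\ge1$,
\[
\operatorname{Re}p_0(x,\xi)\ge c|\xi|^{2a},\qquad p_j(x,-\xi)=(-1)^jp_j(x,\xi).
\]
\end{hypothesis}

The symbol may be complex and $x$-dependent, and $P$ need not be symmetric.

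\subsection{Preview of results and method}
The next two statements are Theorems 1.3 and 1.4 of \cite{G19}; the second is the
main result there.

\begin{theorem}\label{mainS}
Let $V\in\oC^\infty(\Omega)$, and let $v$ solve \eqref{schr}.

$1^\circ$ If $g\in\oC^a(\Omega)$, then $v\in D_a(P)$.

$2^\circ$ Let $s>a$, and let $V$ have no zeros on the open set
$\Sigma\subset\partial\Omega$. If $v\in D_s(P)$ and $g\in\oC^s(\Omega)$, then
$\gamma_j^av=0$ on $\Sigma$ for all integers $0\le j<s-a$.
\end{theorem}

\begin{theorem}\label{mainH}
$1^\circ$ Every $u\in W^{1,1}(I;D_a(P))$ with $u(0)=0$ solves \eqref{heat} for
some $f\in L_1(I;\oC^a(\Omega))$. The trace $\gamma_0^au$ belongs to
$W^{1,1}(I;C_*^{2a}(\partial\Omega))$, and every element of
$C_*^{2a}(\partial\Omega)$ occurs as its value at a given time $t_0>0$.

$2^\circ$ Let $s>a$. If $u\in W^{1,1}(I;D_s(P))$ solves \eqref{heat} with
$f\in L_1(I;\oC^s(\Omega))$, then $\gamma_j^au=0$ on $\partial\Omega\times I$ for
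all integers $0\le j<s-a$.
\end{theorem}

In particular, any improvement from $s=a$ to $s=a+\delta$ forces the Neumann value
to be zero.

The limitation of regularity is expressed by the parts $2^\circ$. In \cite{G19}
they are reached as follows. The space $D_s(P)$ is identified with an
$a$-transmission space, which is decomposed by means of Poisson operators in the
Boutet de Monvel calculus. This yields an expansion in the powers $d^{a+j}$, which
is compared with a Taylor expansion, separately for $a<\frac12$ and
$a\ge\frac12$. The heat problem is then reduced to resolvent problems by a
reflection and a vector-valued Fourier transformation in $t$. One could take the
expansion from \cite{G14} instead, but the argument would still depend on the full
higher-order boundary regularity theory for $P$.

We shall see that no information on the boundary behavior of general elements of
$D_s(P)$ is needed. It is replaced by the following fact, shown in Section 3.

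\begin{theorem}\label{key}
Let $v\in L_2(\R^n)$ be zero outside $\Omega$, let $\Sigma\subset\partial\Omega$
be open, and let $k\in\N_0$. If both $r^+v$ and $r^+Pv$ are $C^k$ up to $\Sigma$,
then $\partial^\alpha v=0$ on $\Sigma$ for $|\alpha|\le k$.
\end{theorem}

The idea is that a first nonzero Taylor term of $v$ would be a multiple of
$(x_n)_+^k$. After $k+1$ differentiations this becomes a Dirac measure in $x_n$,
which the fractional Laplacian turns into a singularity $x_n^{-1-2a}$ that is
visible from the inside. The proof uses only the elementary calculus on $\R^n$ and
dominated convergence.

Each part $2^\circ$ then follows in a few lines (Sections 4 and 5), since the
equations can be written as
\[
r^+v=(g-r^+Pv)/V,\qquad\text{resp.}\qquad r^+u(t)=\int_0^t(f-r^+Pu)\,dt' .
\]

The parts $1^\circ$ say that there is no restriction at $s=a$. They are
consequences of the earlier stationary theory of \cite{G14,G15}, which \cite{G19}
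also takes as given. We quote that theory in Theorem \ref{stat} and use it for the
parts $1^\circ$ only. No result of \cite{G19} is used. The decomposition of the
Dirichlet domains obtained there has independent interest and is not reproved here.

\subsection{Earlier work}
The role of the factor $d^a$ in the stationary problem was established by Ros-Oton
and Serra \cite{RS14} and by Grubb \cite{G14,G15}, the latter building on notes of
H\"ormander. Positive regularity results for \eqref{heat} are found in
\cite{FR17,RV18,G18a,AG23}. The observation that a zero-order term makes the
solution as smooth as the other terms in the equation, which conflicts with a
factor $d^a$, goes back to \cite[Rem.~2.4]{G15b} and was developed in
\cite{G18b,G19}. It is our starting point too. We know of no proof of Theorem
\ref{mainH} other than that in \cite{G19}.

Theorem \ref{key} is a local version, with finite smoothness, of the fact that $P$
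lacks the transmission property of Boutet de Monvel \cite{B71}; for the necessity
of the transmission condition see \cite[Sect.~18.2]{H85} and \cite{GH90}. Blow-up
at a boundary point, with reduction to the one-dimensional fractional Laplacian, is
a familiar technique from the work of Ros-Oton and Serra, e.g.\ \cite{RS16}. In our
situation the blow-up limit is given by Taylor's formula, so no compactness argument
or Liouville theorem is required. The related singularity $d^{b-2a}$ of
$(-\Delta)^ad^b$ has recently been used by Chattouh \cite{C26} to compare
$L_q$-domains of different orders.

\section{Preliminaries}

\subsection{Function spaces}
We write $H_q^s$ for the Bessel-potential spaces ($H^s=H_2^s$) and $C_*^s$ for the
H\"older--Zygmund spaces, equal to the H\"older spaces $C^s$ for noninteger $s>0$.
An overline indicates restriction to $\Omega$, a dot indicates support in $\oO$,
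and $e^+$ is extension by zero from $\Omega$. A distribution on $\Omega$ is
\emph{$C^s$ up to} an open set $\Sigma\subset\partial\Omega$ if each point of
$\Sigma$ has a neighborhood $U$ in $\R^n$ such that it agrees on $U\cap\Omega$ with
a function in $C^s(U)$. Boundary values are always taken from within $\Omega$.

The space $D_s(P)$ is a Banach space with the graph norm
$\|v\|_{H^a}+\|r^+Pv\|_{\oC^s}$. By the closed graph theorem, any other complete
norm on it that dominates the $L_2$-norm is equivalent to this one. For a Banach
space $X$, $L_1(I;X)$ is the Bochner space, and $W^{1,1}(I;X)$ consists of the
functions $u(t)=u(0)+\int_0^tu'\,dt'$ with $u(0)\in X$, $u'\in L_1(I;X)$.

It suffices to prove the parts $2^\circ$ for \emph{noninteger} $s$, since a small
decrease of $s$ preserves both the hypotheses and the set of integers $j<s-a$. For
integer $s$ one may therefore read $\oC^s$ in the classical or in the Zygmund sense.

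\subsection{Pseudodifferential operators}
With $\hat\varphi=\F\varphi=\int e^{-ix\cdot\xi}\varphi(x)\,dx$, we set
\[
\Op(p)\varphi(x)=(2\pi)^{-n}\int e^{ix\cdot\xi}p(x,\xi)\hat\varphi(\xi)\,d\xi .
\]
The symbol estimates can be assumed uniform in $x$, since $r^+P$ only involves
$p(x,\xi)$ for $x\in\Omega$. From now on $p_0$ denotes the principal symbol taken
homogeneous for all $\xi\ne0$. Three standard facts will be used.

First, $\Op(p)$ is pseudolocal: $\Op(p)v$ is $C^\infty$ on any open set where
$v\in\mathcal E'(\R^n)$ vanishes. Second, the transpose of $\Op(p)$ is an operator
$\Op(b)$ with
\begin{equation}\label{transp}
\begin{aligned}
|\partial_\xi^\alpha b(x,\xi)|&\le C_\alpha(1+|\xi|)^{2a-|\alpha|},\\
b(x,\xi)&=p_0(x,-\xi)+O(|\xi|^{2a-1})\quad\text{for }|\xi|\ge1,
\end{aligned}
\end{equation}
uniformly in $x$. For both facts see \cite[Sect.~18.1]{H85}. Third, for
$\Psi\in C_0^\infty(\R)$ the smooth function $G=\F^{-1}(|\cdot|^{2a}\hat\Psi)$
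satisfies
\begin{equation}\label{kernel}
G(\varrho)=-c_a\int_{\R}\frac{\Psi(\sigma)}{|\varrho-\sigma|^{1+2a}}\,d\sigma
\quad\text{for }\varrho\notin\supp\Psi,\qquad c_a>0 .
\end{equation}
This is the singular integral formula for $(-\Delta)^a$ on $\R$, cf.\
\cite[Sect.~3]{DPV12}.

\subsection{The stationary problem}
The following known results are needed only in Theorems \ref{S1} and \ref{H1}.

\begin{theorem}[\cite{G14,G15}]\label{stat}
$1^\circ$ Let $2\le q<\infty$. If $v\in\dot H_q^{a/2}(\oO)$ and
$r^+Pv\in L_q(\Omega)$, then $v\in\dot H_q^a(\oO)$.

$2^\circ$ If $v\in e^+L_\infty(\Omega)$ and $r^+Pv\in L_\infty(\Omega)$, then
$r^+v\in\oC^a(\Omega)$.

$3^\circ$ The functions $v\in e^+L_\infty(\Omega)$ with $r^+Pv\in\oC^a(\Omega)$
form a Banach space $C_*^{a(3a)}(\oO)$, continuously embedded in $\dot H^a(\oO)$,
and $\gamma_0^a$ maps this space continuously onto $C_*^{2a}(\partial\Omega)$.
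\end{theorem}

Those papers apply because $P$ is of type $a$ with factorization index $a$, cf.\
\cite{G16}. Point $1^\circ$ is contained in \cite[Th.~4.4]{G15}, since
$a/2>a-1+1/q$. Point $2^\circ$ and the identification of the space in $3^\circ$ are
in \cite[Ths.~3.2 and 3.4]{G14}; see also Remark 2.1 and Theorem 2.2 there. The
trace theorem is \cite[Th.~5.1]{G15}, as extended to H\"older--Zygmund spaces in
\cite[Sect.~3]{G14}.

\section{Analysis at a boundary point}

\subsection{A dilated test function}
Let $k\in\N_0$, and write $y=(y',y_n)$, $\R^n_+=\{y_n>0\}$, $e_n=(0,\dots,0,1)$. Fix
$\psi\in C_0^\infty(\R^n_+)$ with $\psi\ge0$, $\psi\not\equiv0$, and put
\[
N=n+k+1,\qquad\varphi=\partial_n^N\psi .
\]
For $0<\eps\le1$, the substitution $\xi=\eta/\eps$ gives
\begin{equation}\label{dil}
\Op(b)[\varphi(\cdot/\eps)](\eps y)=\eps^{-2a}h_\eps(y),
\end{equation}
where $h_\eps=\Op(b_\eps)\varphi$ and
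$b_\eps(y,\eta)=\eps^{2a}b(\eps y,\eta/\eps)$.

\begin{lemma}\label{test}
One has $|h_\eps(y)|\le C(1+|y|)^{-N}$ with $C$ independent of $\eps$. For
$\eps\to0$, $h_\eps$ converges pointwise to a function $h$ with
\begin{equation}\label{moment}
\int_{\R^n_+}y_n^k\,h(y)\,dy\ne0 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{transp} and the formula $\hat\varphi=(i\eta_n)^N\hat\psi$,
\begin{align*}
|\partial_\eta^\alpha b_\eps(y,\eta)|&\le C(\eps+|\eta|)^{2a-|\alpha|}
\le C(1+|\eta|)^{2a}|\eta|^{-|\alpha|},\\
|\partial^\beta\hat\varphi(\eta)|&\le C_M|\eta|^{N-|\beta|}(1+|\eta|)^{-M}
\end{align*}
for $|\alpha|,|\beta|\le N$ and all $M$. So the $\eta$-derivatives of
$b_\eps\hat\varphi$ of order $\le N$ are $O((1+|\eta|)^{-n-1})$, uniformly in $y$
and $\eps$. Integration by parts in $\eta$ gives the bound on $h_\eps$. By
\eqref{transp}, $b_\eps(y,\eta)\to p_0(0,-\eta)$ for $\eta\ne0$. Dominated
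convergence then shows that $h_\eps$ tends pointwise to
\[
h=\F^{-1}\bigl(p_0(0,-\eta)\hat\varphi(\eta)\bigr),
\]
and $h$ inherits the bound.

To show \eqref{moment}, let $\Psi(y_n)=\int\psi(y',y_n)\,dy'$, and let $G$ be as in
\eqref{kernel}. Since $p_0$ is even and homogeneous, the Fourier transform of
$\int h(y',y_n)\,dy'$ is
\[
\hat h(0,\eta_n)=p_0(0,e_n)\,|\eta_n|^{2a}(i\eta_n)^N\hat\Psi(\eta_n).
\]
Thus $\int h\,dy'=p_0(0,e_n)G^{(N)}$, where $p_0(0,e_n)\ne0$. By \eqref{kernel},
$G^{(m)}(y_n)$ is $O(y_n^{-1-2a-m})$ at $+\infty$, so we can integrate by parts:
\[
\frac1{k!}\int_0^\infty y_n^kG^{(N)}\,dy_n=(-1)^{k+1}G^{(n)}(0)
=(-1)^kc_a\prod_{i=1}^n(2a+i)\int\frac{\Psi(\sigma)}{\sigma^{n+1+2a}}\,d\sigma .
\]
This is nonzero, because $\Psi\ge0$, $\Psi\not\equiv0$ and
$\supp\Psi\subset\,]0,\infty[\,$.
\end{proof}

\subsection{Vanishing of boundary values}

\begin{proof}[Proof of Theorem \ref{key}]
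By induction on $k$ we may assume that $\partial^\alpha v=0$ on $\Sigma$ for
$|\alpha|<k$; for $k=0$ this assumes nothing. Consider a point of $\Sigma$. After a
rigid motion, which preserves Hypothesis \ref{hyp}, the point is $0$ and
$\nu(0)=e_n$. Then $\partial_1,\dots,\partial_{n-1}$ are tangential at $0$, so all
derivatives of $v$ of order $\le k$ vanish at $0$, except possibly $\partial_n^kv$.
Hence
\[
v(x)=c\,x_n^k+o(|x|^k)\quad\text{for }x\to0\text{ in }\Omega,
\]
and we have to show that $c=0$.

We multiply $v$ by a smooth cutoff function with small support, equal to $1$ near
$0$, and we drop $\mathcal R$. By pseudolocality, this changes $Pv$ near $0$ only by
a $C^\infty$-function. So $w=r^+\Op(p)v$ is $C^k$ up to the boundary near $0$, and
now $|v(x)|\le C|x|^k$ on $\R^n$. The functions $v_\eps(y)=\eps^{-k}v(\eps y)$
therefore satisfy
\begin{equation}\label{blow}
|v_\eps(y)|\le C|y|^k,\qquad
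\lim_{\eps\to0}v_\eps(y)=
\begin{cases}c\,y_n^k&\text{for }y_n>0,\\ 0&\text{for }y_n<0.\end{cases}
\end{equation}

For small $\eps$, $\varphi(\cdot/\eps)$ is supported in $\Omega$, close to $0$. We
test $\Op(p)v$ with this function, use \eqref{dil}, and integrate by parts $k$ times:
\begin{align*}
\int v_\eps h_\eps\,dy&=\eps^{2a-k}\int w(\eps y)\varphi(y)\,dy\\
&=(-1)^k\eps^{2a}\int(\partial_n^kw)(\eps y)\,\partial_n^{n+1}\psi(y)\,dy
=O(\eps^{2a}).
\end{align*}
By \eqref{blow} and Lemma \ref{test}, $|v_\eps h_\eps|\le C(1+|y|)^{-n-1}$, so the
left-hand side tends to $c\int_{\R^n_+}y_n^kh\,dy$. In view of \eqref{moment}, $c=0$.
\end{proof}

\begin{corollary}\label{cor}
Let $v\in e^+L_2(\Omega)$, and let $s>a$ be noninteger. If $r^+v$ and $r^+Pv$ are
$C^s$ up to $\Sigma$, then $\gamma_j^av$ exists and is zero on $\Sigma$ for all
integers $0\le j<s-a$.
\end{corollary}

\begin{proof}
Let $k$ be the integer part of $s$, and let $z\in\Sigma$. The function
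$\varrho\mapsto v(z+\varrho\nu(z))$ is $C^s$ for small $\varrho\ge0$, and its
derivatives of order $\le k$ vanish at $0$ by Theorem \ref{key}. Its $i$-th
derivative is therefore $O(\varrho^{s-i})$ for $i\le k$. When $j<s-a$ we have
$j\le k$, and the Leibniz formula gives
\[
\partial_\varrho^j\bigl(\varrho^{-a}v(z+\varrho\nu(z))\bigr)
=O(\varrho^{s-a-j})\to0 .\qedhere
\]
\end{proof}

\begin{remark}
The proof of Theorem \ref{key} uses only that $\partial\Omega$ is $C^1$ and that the
classical symbol $p$ satisfies $p_0(z,\nu(z))=p_0(z,-\nu(z))\ne0$ for $z\in\Sigma$.
The parity of the lower-order terms, which is needed for expansions in the powers
$d^{a+j}$, plays no role.
\end{remark}

\section{Regularity in the Schr\"odinger Dirichlet problem}

The two theorems of this section contain Theorem \ref{mainS}. The first is obtained
by the iteration used for eigenfunctions in \cite[Th.~2.3]{G15b}, and again in
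\cite{G19}.

\begin{theorem}\label{S1}
If $v$ solves \eqref{schr} with $V,g\in\oC^a(\Omega)$, then $r^+v\in\oC^a(\Omega)$
and $v\in D_a(P)$.
\end{theorem}

\begin{proof}
Suppose that $v\in\dot H_q^a(\oO)$ for some $q\ge2$, as is true for $q=2$. If
$q\le q_1<\infty$ and $\frac1q-\frac1{q_1}\le\frac a{2n}$, Sobolev embedding gives
$v\in\dot H_{q_1}^{a/2}(\oO)$. Then $r^+Pv=g-Vv\in L_{q_1}(\Omega)$, so
$v\in\dot H_{q_1}^a(\oO)$ by Theorem \ref{stat} $1^\circ$. After finitely many steps
the exponent exceeds $n/a$. Hence $v$ is bounded, and so is $r^+Pv$. Theorem
\ref{stat} $2^\circ$ now gives $r^+v\in\oC^a(\Omega)$, and therefore
$r^+Pv=g-Vv\in\oC^a(\Omega)$.
\end{proof}

\begin{theorem}\label{S2}
Let $s>a$ be noninteger, and let $v\in D_s(P)$ solve \eqref{schr} with
$V,g\in\oC^s(\Omega)$. Then $\gamma_j^av=0$ on
$\Sigma=\{z\in\partial\Omega\mid V(z)\ne0\}$ for $0\le j<s-a$.
\end{theorem}

\begin{proof}
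Both $r^+Pv$ and $r^+v=(g-r^+Pv)/V$ are $C^s$ up to $\Sigma$, so Corollary
\ref{cor} applies.
\end{proof}

\section{Regularity in the heat Dirichlet problem}

We again begin with the level $s=a$.

\begin{theorem}\label{H1}
The maps $r^+,\ r^+P\colon D_a(P)\to\oC^a(\Omega)$ and
$\gamma_0^a\colon D_a(P)\to C_*^{2a}(\partial\Omega)$ are continuous, and the last
one is surjective. Consequently, Theorem \ref{mainH} $1^\circ$ holds.
\end{theorem}

\begin{proof}
For $r^+P$ this holds by definition. By Theorem \ref{S1} with $V=0$, $r^+$ maps
$D_a(P)$ into $\oC^a(\Omega)$, and it does so continuously by the closed graph
theorem. In particular the elements of $D_a(P)$ are bounded. So $D_a(P)$ is the space
in Theorem \ref{stat} $3^\circ$, with an equivalent norm, and the assertions on
$\gamma_0^a$ follow.

For $u\in W^{1,1}(I;D_a(P))$ we conclude that $f=r^+Pu+r^+\partial_tu$ is in
$L_1(I;\oC^a(\Omega))$ and that $\gamma_0^au$ is in
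$W^{1,1}(I;C_*^{2a}(\partial\Omega))$. To obtain a given trace at $t_0>0$, choose
$v\in D_a(P)$ with that trace and take $u(t)=(t/t_0)v$.
\end{proof}

Finally we prove Theorem \ref{mainH} $2^\circ$, under a weaker assumption on the
$t$-dependence. Note that when $u\in L_1(I;D_s(P))$ and $f\in L_1(I;\oC^s(\Omega))$
satisfy the equation in \eqref{heat} in the distribution sense, then
$u\in W^{1,1}(I;e^+L_2(\Omega))$. So $u(t)$ is defined for every $t\in[0,T]$, and the
initial condition has a meaning.

\begin{theorem}\label{H2}
Let $s>a$ be noninteger, and let $u\in L_1(I;D_s(P))$ solve \eqref{heat} with
$f\in L_1(I;\oC^s(\Omega))$. Then $\gamma_j^au(t)=0$ for $0\le j<s-a$, at each $t$
where $u(t)\in D_s(P)$. This covers almost all $t$, and all $t$ if
$u\in W^{1,1}(I;D_s(P))$.
\end{theorem}

\begin{proof}
Since $u(0)=0$ and $f-r^+Pu\in L_1(I;\oC^s(\Omega))$,
\begin{equation}\label{int}
r^+u(t)=\int_0^t\bigl(f(t')-r^+Pu(t')\bigr)\,dt'\in\oC^s(\Omega)
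\quad\text{for all }t .
\end{equation}
If $u(t)\in D_s(P)$, then also $r^+Pu(t)\in\oC^s(\Omega)$, and Corollary \ref{cor}
applies to $v=u(t)$ with $\Sigma=\partial\Omega$.
\end{proof}

This completes the proof of Theorem \ref{mainH}.

\begin{remark}
The same proof allows any initial value in $\oC^s(\Omega)$, which is simply added in
\eqref{int}. It also covers the version on the whole time axis in
\cite[Th.~5.1]{G19}: a function $u\in W^{1,1}(\R;D_s(P))$ tends to $0$ at $-\infty$,
and one integrates from there. If the hypotheses of Theorem \ref{mainH} $2^\circ$ hold
for every $s$, then \eqref{int} and Theorem \ref{key} show that $u(t)$ is $C^\infty$
on $\R^n$ and vanishes to infinite order at $\partial\Omega$.
\end{remark}

\end{document}
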